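\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\g{\mathbf{g}}
\def\h{\mathbf{h}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}

\title[Strong conciseness in metanilpotent groups]{Strong conciseness in metanilpotent profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a profinite group with a nilpotent normal subgroup $N$ of class $c$ such that $G/N$ is virtually nilpotent, and let $w$ be a word with fewer than $2^{\aleph_0}$ values in $G$. We prove that the verbal subgroup $w(G)$ has finite exponent and is finite away from the primes $p\le c$. In particular, every word is strongly concise in $G$ if $N$ has no element of prime order at most $c$. This arithmetic condition cannot be omitted.

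The proof rests on an identity that expresses a power of each value of $w$ through boundedly many values at uniformly distributed tuples. The same identity gives a probability gap for every word in the corresponding finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an element of the free group $F_k$ on $x_1,\dots,x_k$, and let $G$ be a group. We write $w\{G\}$ for the image of the word map $w\colon G^k\to G$ and $w(G)$ for the subgroup that this image generates. If $G$ is profinite, we take the closed subgroup.

The word $w$ is \emph{concise} in $G$ if finiteness of $w\{G\}$ implies finiteness of $w(G)$. All words are concise in linear groups \cite{Merz} and in virtually abelian-by-nilpotent groups \cite{TS}, but not in arbitrary groups \cite{Ivanov}. The question for residually finite groups, or equivalently for profinite groups, is open; see \cite{Segal}.

For a profinite group $G$ one can ask for more. The word $w$ is \emph{strongly concise} in $G$ if $w(G)$ is finite as soon as $|w\{G\}|<2^{\aleph_0}$. Building on \cite{DMS}, Detomi, Klopsch and Shumyatsky \cite{DKS} conjectured that this always holds, and they proved it for nilpotent groups. It is also known for virtually nilpotent groups \cite{Detomi}, and for profinite groups that are linear or have a dense virtually abelian-by-polycyclic subgroup \cite{HZ}. Zozaya \cite{Zozaya} recently proved it for metabelian groups, using polynomial maps. In the last two results on soluble groups, the lower term of the extension is abelian.

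Here we allow both terms to be nilpotent, with no assumption of finite generation.

\begin{theorem}\label{thm: main}
Let $G$ be a profinite group with a closed normal subgroup $N$, nilpotent of class at most $c$, such that $G/N$ is virtually nilpotent. Let $w$ be a word with $|w\{G\}|<2^{\aleph_0}$. Then $G$ has a finite normal subgroup $E\le w(G)$ such that $w(G)\le NE$ and the exponent of $w(G)/E$ divides a power of $c!$.
\end{theorem}

Thus $w(G)$ always has finite exponent. The only primes that can prevent it from being finite are those at most $c$, whatever the word and whatever the class of the top group.

\begin{corollary}\label{cor: strong}
Let $G$, $N$ and $c$ be as in Theorem~\ref{thm: main}. If $N$ has no element of prime order at most $c$, then every word is strongly concise in $G$.
\end{corollary}

This applies when $N$ is torsion-free, when $G$ is a pro-$p$ group with $p>c$, and when $G$ is a centre-by-metabelian group of odd order. The case $c=1$ contains the main theorem of \cite{Zozaya} and answers \cite[Question~1.7]{HZ}.

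Some restriction on the primes is necessary. Example~\ref{ex: two} is a pro-$2$ group with $c=2$ in which $w(G)$ is infinite. So the conjecture of \cite{DKS} does not hold as stated, and Theorem~\ref{thm: main} describes what survives of it in metanilpotent groups.

For certain words the theorem gives information about all profinite groups. The next statement extends \cite[Corollary~1.3]{DKS}, where the variety is nilpotent.

\begin{corollary}\label{cor: words}
Suppose that the law $w=1$ defines a variety of nilpotent-by-nilpotent groups, and let $G$ be any profinite group with $|w\{G\}|<2^{\aleph_0}$. Then $w(G)$ has finite exponent. If the variety is abelian-by-nilpotent, then $w(G)$ is finite.
\end{corollary}

Our method is quantitative. A question of Dixon asks whether a finite group that satisfies a given law with probability close to $1$ must satisfy it identically; see \cite{DJMN}, where two particular words are treated. We obtain a positive answer for all words in the following classes.

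\begin{theorem}\label{thm: gap}
For every word $w$ and all $c,d\ge1$ there is $\varepsilon>0$ with the following property. Let $G$ be a finite group with a normal subgroup $N$ such that $N$ and $G/N$ are nilpotent of classes at most $c$ and $d$, and suppose that $|N|$ is coprime to $c!$. Then either $w$ is a law in $G$, or $w\ne1$ on a proportion at least $\varepsilon$ of $G^k$.
\end{theorem}

Word maps in these groups need not be polynomial, even in the metabelian case \cite{Zozaya}. We use a weaker property instead: a fixed power of $w(\x)$ lies in the normal closure of boundedly many values of $w$, each taken at a tuple that is uniformly distributed in a coset. To prove this, we rewrite a word in the relation module as a sum of functions of translated tuples, and we then cancel the summands one at a time. The cancellation is a form of Bergelson's PET induction \cite{Bergelson}, adapted to nilpotent groups by Leibman \cite{Leibman1}.

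We do not settle the conciseness problem for residually finite groups, nor for all soluble ones, because the cancellation needs $G/N$ to be virtually nilpotent. We also do not decide whether the odd primes $p\le c$ are all needed in Theorem~\ref{thm: main}.

\subsection{Reader's guide}
Section~\ref{sec: differences} contains the facts on iterated differences that we need. In Section~\ref{sec: sums} we turn a word into a sum of functions of translated tuples. These two tools give the main identity in Section~\ref{sec: identity}. Section~\ref{sec: torsion} shows that a value taken on a whole coset has finite order. The results stated above are proved in Section~\ref{sec: final}, which ends with the example.

\section{Iterated differences}\label{sec: differences}

Let $H$ be a group with automorphisms $\sigma_1,\sigma_2,\dots$. We say that they \emph{stabilise} a series of normal subgroups
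\[ H=H_0\ge H_1\ge\dots\ge H_r=1 \]
if $h^{-1}\sigma_j(h)\in H_{i+1}$ for all $i$ and $j$ and all $h\in H_i$. For a finite set $S=\{j_1<\dots<j_t\}$ we put $\sigma_S=\sigma_{j_t}\circ\dots\circ\sigma_{j_1}$.

The automorphisms that interest us are the following. Let $F$ be free on $x_1,\dots,x_k$ and on further variables $y_{ij}$, where $1\le i\le k$ and $j\ge1$. Let $\sigma_j$ fix all the further variables and send $x_i$ to $x_iy_{ij}$. Then
\begin{equation}\label{eq: sigma}
\sigma_S(x_i)=x_i\,y_{ij_t}\cdots y_{ij_1}.
\end{equation}

\begin{lemma}\label{lem: series}
Let $T$ be a normal subgroup of $F$ that contains all the $y_{ij}$, and let $m\ge0$. Then the $\sigma_j$ induce automorphisms of $F/\gamma_{m+1}(T)$, and these stabilise a series whose length depends only on $m$.
\end{lemma}

\begin{proof}
Let $Y\le T$ be the normal closure of the $y_{ij}$. Each $\sigma_j$ acts trivially on $F/Y$. Hence it preserves $T$ and acts trivially on $F/T$.

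Put $A=T/T'$ and $A_0=YT'/T'$. Then $\sigma_j$ is trivial on $A/A_0$. It is also trivial on $A_0$: if $y$ is one of the further variables and $f\in F$, then $\sigma_j(y^f)=y^{\sigma_j(f)}\equiv y^f$ modulo $T'$.

Filter $A^{\otimes s}$ by the subgroups spanned by the tensors with at least $t$ factors in $A_0$, for $0\le t\le s+1$. These subgroups are $F$-invariant, and $\sigma_j$ is trivial on the successive quotients. Their images under the commutator map $A^{\otimes s}\to\gamma_s(T)/\gamma_{s+1}(T)$, for $1\le s\le m$, give the required series.
\end{proof}

The next lemma is the usual argument showing that a map into a nilpotent group is polynomial; compare \cite{Leibman2} and \cite[Section~4]{Zozaya}.

\begin{lemma}\label{lem: differences}
Suppose that the $\sigma_j$ stabilise a series of $H$ of length $r$. Then each $h\in H$ lies in the subgroup generated by the elements $\sigma_S(h)$ with $\emptyset\ne S\subseteq\{1,\dots,r\}$.
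\end{lemma}

\begin{proof}
Put $h_0=h$ and $h_j=h_{j-1}^{-1}\sigma_j(h_{j-1})$. Then $h_j\in H_j$, so $h_r=1$. On the other hand, $h_r$ is a product of the elements $\sigma_S(h)^{\pm1}$ in which each $S\subseteq\{1,\dots,r\}$ occurs exactly once. Solve for the factor with $S=\emptyset$.
\end{proof}

We also need an additive version, which handles several elements at once.

\begin{lemma}\label{lem: PET}
Suppose that the $\sigma_j$ stabilise a series of $H$, and let $U\subseteq H$ be finite. Then there are $t\ge1$ and elements $\delta_S\in H$, for $S\subseteq\{1,\dots,t\}$, such that $\delta_\emptyset=1$ and
\begin{equation}\label{eq: PET}
\sum_S(-1)^{|S|}\,\delta_S\,\sigma_S(u)=0\quad\text{in }\Z H,\qquad\text{for all }u\in U.
\end{equation}
\end{lemma}

\begin{proof}
We may ignore the condition $\delta_\emptyset=1$, since \eqref{eq: PET} can be multiplied on the left by $\delta_\emptyset^{-1}$. Let $n_i$ be the number of non-trivial cosets of $H_{i+1}$ in $H_i$ that meet $U$. We argue by induction on the weight $(n_0,\dots,n_{r-1})$, ordered lexicographically, for all stabilising sequences of automorphisms simultaneously.

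If the weight is zero, then $U\subseteq\{1\}$, and we take $t=1$ and all $\delta_S=1$. Otherwise put
\[ U'=(U\setminus\{1\})\cup\sigma_1(U\setminus\{1\}). \]
This set has the same weight as $U$ and does not contain $1$. Let $i$ be maximal with $n_i>0$, and choose $u_0\in U'\cap H_i$.

Left multiplication by $u_0^{-1}$ fixes every coset of $H_{i'+1}$ with $i'<i$. It permutes the cosets of $H_{i+1}$ in $H_i$, and it sends one of the $n_i$ cosets meeting $U'$ to the trivial one. Hence $u_0^{-1}U'$ has smaller weight than $U$.

By induction, applied to $\sigma_2,\sigma_3,\dots$, the elements of $u_0^{-1}U'$ are annihilated by an operator
\[ L=\sum_{S\subseteq\{2,\dots,t\}}(-1)^{|S|}\delta'_S\,\sigma_S \]
on $\Z H$. The operator $u\mapsto L\bigl(u_0^{-1}(u-\sigma_1(u))\bigr)$ then annihilates $U$, and it has the form \eqref{eq: PET}.
\end{proof}

\section{Words as sums of translated functions}\label{sec: sums}

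Throughout this section we fix a finite group $Q$ and an integer $d\ge0$.

\subsection{Marked free groups}
A \emph{marked free group} is a free group $F$ with a given finite or countable basis and a homomorphism $\pi\colon F\to Q$. We put
\[ K(F)=\ker\pi,\qquad R(F)=\gamma_{d+1}(K(F)). \]
A bar denotes the image in $\Gamma=F/R(F)$.

Let $F_k$ be marked, with basis $\x=(x_1,\dots,x_k)$. A tuple $\g$ in $F^k$ or in $\Gamma^k$ is \emph{admissible} if $\pi(g_i)=\pi(x_i)$ for all $i$. Substitution of an admissible $\g\in F^k$ maps $K(F_k)$ into $K(F)$, and so it maps $\gamma_s(R(F_k))$ into $\gamma_s(R(F))$ for every $s$.

We call $F$ an \emph{extension} of $F_k$ if its basis consists of $\x$, with the same marking, together with \emph{new variables} that lie in $K(F)$.

\subsection{The relation module}
Let $B$ be the free right $\Z\Gamma$-module with a basis element $Dx$ for each basis element $x$ of $F$. Extend $D$ to $F$ by the rule
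\[ D(uv)=(Du)\bar v+Dv. \]
Let $\partial\colon B\to\Z\Gamma$ be the module homomorphism with $\partial Dx=\bar x-1$. Then $\partial Du=\bar u-1$ for all $u\in F$.

We use two classical facts, where $R=R(F)$.
\begin{itemize}
\item The map $D$ induces an isomorphism from $A=R/R'$ onto $\ker\partial$; see \cite[Section~II.5]{Brown}.
\item Since $R$ is free, $\gamma_s(R)/\gamma_{s+1}(R)$ embeds naturally in $A^{\otimes s}$ as the component of degree $s$ of the free Lie ring on $A$; see \cite[Chapter~5]{MKS}.
\end{itemize}
As $B/A$ is free abelian, we obtain an embedding
\begin{equation}\label{eq: embedding}
\gamma_s(R)/\gamma_{s+1}(R)\longrightarrow A^{\otimes s}\subseteq B^{\otimes s},\qquad v\mapsto[v].
\end{equation}
We write $A_k$ and $B_k$ for the corresponding modules of $F_k$.

Fix an admissible tuple $\a\in\Gamma^k$. For $\b=(b_1,\dots,b_k)\in B^k$ define an additive map
\[ \theta_\b\colon B_k\to B,\qquad (Dx_i)\bar u\mapsto b_i\,u(\a)\qquad(u\in F_k). \]
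It depends additively on $\b$, and it has the following two properties.

\smallskip
(a) \emph{If $\partial b_i=a_i-1$ for all $i$, then there is a lift $\g\in F^k$ of $\a$ such that $[v(\g)]=\theta_\b^{\otimes s}[v]$ for all $v\in\gamma_s(R(F_k))$.}

Indeed, multiplying a lift of $a_i$ on the right by an element of $R$ adds an arbitrary element of $A$ to its image under $D$. So $\g$ can be chosen with $Dg_i=b_i$. Then $D(u(\g))=\theta_\b(Du)$ for all $u\in F_k$, and the claim follows from the naturality of \eqref{eq: embedding}.

\smallskip
(b) \emph{If $b_i=\xi(a_i-1)$ for some $\xi\in B$ and all $i$, then $\theta_\b$ vanishes on $A_k$.}

Indeed, in this case $\theta_\b$ factors through $\partial$.

\subsection{Polarisation}
The next lemma is the only source of the primes $p\le c$ in our results.

\begin{lemma}\label{lem: polarisation}
For each $s\ge1$ there are finitely many points $\tau_l\in\Z^s$, each with coordinate sum $1$, and numbers $r_l\in\Z[1/s!]$ with $\sum_lr_l=s!$, that have the following property. If $\phi(t_1,\dots,t_s)$ is a homogeneous polynomial of degree $s$ with coefficients in a torsion-free abelian group, then its coefficient at $t_1\cdots t_s$ equals $\sum_lr_l\,\phi(\tau_l)$.
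\end{lemma}

\begin{proof}
Put $\psi(t_2,\dots,t_s)=\phi(1-t_2-\dots-t_s,t_2,\dots,t_s)$. We recover $\phi$ by homogenising $\psi$ with respect to $t_1+\dots+t_s$. So the coefficients of $\phi$ are fixed integer combinations of those of $\psi$. By Lagrange interpolation, the coefficients of $\psi$ are fixed $\Z[1/s!]$-combinations of its values on $\{0,\dots,s\}^{s-1}$. The choice $\phi=(t_1+\dots+t_s)^s$ shows that $\sum_l r_l=s!$.
\end{proof}

For $u\in F_k^n$ and $\a\in\Gamma^k$, let $u(\a)\in\Gamma^n$ be the result of substituting $\a$ in each coordinate of $u$. The point of the following proposition is that the translation $\delta$ is arbitrary and is the same in all the summands.

\begin{proposition}\label{prop: sums}
Let $s\ge1$ and $v\in\gamma_s(R(F_k))$, and let $F$ be a marked free group. There are $u_1,\dots,u_m\in F_k^{2s}$ and functions $f_1,\dots,f_m\colon\Gamma^{2s}\to B^{\otimes s}$ with $f_1+\dots+f_m=0$ such that
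\[ \Phi(\a,\delta)=\sum_{j=1}^mf_j\bigl(\delta\,u_j(\a)\bigr) \]
has the following properties.
\begin{enumerate}
\item[(i)] For every admissible $\a\in\Gamma^k$ and every $\delta\in\Gamma^{2s}$, there are lifts $\g_l\in F^k$ of $\a$ such that $\Phi(\a,\delta)=\sum_lr_l\,[v(\g_l)]$, with $r_l$ as in Lemma~\ref{lem: polarisation}.
\item[(ii)] If $d\ge1$ and $F$ is an extension of $F_k$, then $\Phi(\bar\x,1)=s!\,[v]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a function $p\colon\Gamma\to B$ with $\partial p(\alpha)=\alpha-1$ for all $\alpha$. In the situation of (ii) we have $R(F)\le F'$, so the elements $1,\bar x_1,\dots,\bar x_k$ are distinct. There we require that $p(1)=0$ and $p(\bar x_i)=Dx_i$.

For $\alpha,\beta\in\Gamma$ put $\kappa(\alpha,\beta)=p(\beta\alpha^{-1})\alpha$. Then
\[ \partial\kappa(\alpha,\beta)=\beta-\alpha,\qquad \kappa(\alpha,\beta)\eta=\kappa(\alpha\eta,\beta\eta)\quad(\eta\in\Gamma). \]
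One may think of $\kappa(\alpha,\beta)$ as a path from $\alpha$ to $\beta$ in the Cayley graph of $\Gamma$.

Given an admissible $\a$, define $\b(\alpha,\beta)\in B^k$ by
\[ b(\alpha,\beta)_i=\kappa(\alpha,\beta a_i)-\kappa(\alpha,\beta). \]
For $u\in F_k$ we then have
\begin{equation}\label{eq: edge}
\theta_{\b(\alpha,\beta)}\bigl((Dx_i)\bar u\bigr)
=\kappa\bigl(\alpha\,u(\a),\ \beta\,(x_iu)(\a)\bigr)-\kappa\bigl(\alpha\,u(\a),\ \beta\,u(\a)\bigr).
\end{equation}
Write $\delta\in\Gamma^{2s}$ as $(\delta_1,\dots,\delta_s)$ with $\delta_n\in\Gamma^2$, and set
\[ \Phi(\a,\delta)=\sum_{\rho\in\operatorname{Sym}(s)}\bigl(\theta_{\b(\delta_{\rho(1)})}\otimes\dots\otimes\theta_{\b(\delta_{\rho(s)})}\bigr)[v]. \]

We first check that $\Phi$ has the stated form. Expand $[v]\in B_k^{\otimes s}$ as an integer combination of tensors whose factors have the form $(Dx_i)\bar u$, and apply \eqref{eq: edge} to each factor. Each such tensor and each $\rho$ contribute $2^s$ terms. Every one of them is an integer multiple of the function
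\[ (\eta_1,\dots,\eta_s)\longmapsto\kappa(\eta_{\rho(1)})\otimes\dots\otimes\kappa(\eta_{\rho(s)}),\qquad\eta_n\in\Gamma^2, \]
evaluated at $\delta\,u_j(\a)$ for some $u_j\in F_k^{2s}$. Neither $u_j$ nor the integer depends on $\a$ or $\delta$. The $2^s$ integers add up to zero, so $\sum_jf_j=0$.

To prove (i), put
\[ b'(\alpha,\beta)_i=b(\alpha,\beta)_i-p(\beta)(a_i-1). \]
Then $\partial b'(\alpha,\beta)_i=a_i-1$. Since $[v]\in A_k^{\otimes s}$, property (b) shows that $\Phi$ does not change if we replace $\b$ by $\b'$. Therefore $\Phi(\a,\delta)$ is the coefficient at $t_1\cdots t_s$ of the homogeneous polynomial
\[ \phi(t_1,\dots,t_s)=\bigl(\theta_{t_1\b'(\delta_1)+\dots+t_s\b'(\delta_s)}\bigr)^{\otimes s}[v]. \]
If the $t_n$ are integers with sum $1$, then (a) gives $\phi(t_1,\dots,t_s)=[v(\g)]$ for some lift $\g$ of $\a$. Now (i) follows from Lemma~\ref{lem: polarisation}.

Finally, in the situation of (ii) and for $\a=\bar\x$, we have $b(1,1)_i=Dx_i$. So each of the $s!$ summands of $\Phi(\bar\x,1)$ equals $[v]$.
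\end{proof}

\section{The main identity}\label{sec: identity}

We keep the finite group $Q$ and now assume that $d\ge1$.

\subsection{The identity in a free group}
Let $F$ be an extension of the marked group $F_k$. We call $\g\in F^k$ \emph{generic} if
\[ g_i\equiv x_iy_i\pmod{R(F)}\qquad(1\le i\le k), \]
where each $y_i$ is a non-empty product of new variables, and no new variable occurs twice in the list $y_1,\dots,y_k$. Generic tuples are admissible. By \eqref{eq: sigma}, the tuple $\sigma_S(\x)$ is generic for $S\ne\emptyset$, and so is every tuple congruent to it modulo $R(F)$.

\begin{proposition}\label{prop: identity}
Let $c\ge1$ and $w\in F_k$. There are an extension $F$ of $F_k$ of finite rank, a finite set $\mathcal G$ of generic tuples, and a divisor $e$ of a power of $c!$, such that the normal closure $M$ of $\{w(\g)\mid\g\in\mathcal G\}$ in $F$ satisfies
\[ w\in M\,R(F)\qquad\text{and}\qquad w^e\in M\,\gamma_{c+1}(R(F)). \]
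\end{proposition}

\begin{proof}
Put $L_0(F)=F$, and $L_s(F)=\gamma_s(R(F))$ for $s\ge1$. We begin with a single step.

\smallskip
\emph{Claim. Let $0\le s\le c$ and $v\in L_s(F_k)$. There are an extension $F$ of finite rank, a divisor $e$ of a power of $s!$, and a product $a$ of elements $v(\g)^{\pm1}$ with $\g$ generic, such that $v^ea^{-1}\in L_{s+1}(F)$.}
\smallskip

Let $F$ be the extension with new variables $y_{ij}$, as in Section~\ref{sec: differences}. Apply Lemma~\ref{lem: series} with $T=K(F)$. It shows that the $\sigma_j$ stabilise a series of $\Gamma=F/R(F)$. For $s=0$, Lemma~\ref{lem: differences} applied to $\bar v$ gives the required product, with $e=1$.

Let $s\ge1$, and take $u_j$, $f_j$ and $\Phi$ from Proposition~\ref{prop: sums}. Acting coordinatewise, the automorphisms $\sigma_1,\sigma_2,\dots$ stabilise a series of $\Gamma^{2s}$. Lemma~\ref{lem: PET} provides elements $\delta_S\in\Gamma^{2s}$ with $\delta_\emptyset=1$ and
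\[ \sum_S(-1)^{|S|}\,\delta_S\,u_j\bigl(\sigma_S(\bar\x)\bigr)=0\qquad(1\le j\le m). \]
Apply the linear extension of $f_j$ to the $j$th equation, and add over $j$. By Proposition~\ref{prop: sums}(ii), we get
\[ s!\,[v]=\Phi(\bar\x,1)=-\sum_{S\ne\emptyset}(-1)^{|S|}\,\Phi\bigl(\sigma_S(\bar\x),\delta_S\bigr). \]
By Proposition~\ref{prop: sums}(i), the right-hand side is a $\Z[1/s!]$-combination of elements $[v(\g)]$ with $\g$ generic. Clearing denominators and using the injectivity of \eqref{eq: embedding}, we find $e$ and $a$ with $v^ea^{-1}\in L_{s+1}(F)$.

In both cases only finitely many new variables occur in the tuples $\g$. Sending the others to $1$, we pass to an extension of finite rank. This proves the claim.

\smallskip
The claim for $s=0$ gives the first assertion of the proposition. We prove the second for all $k$, all markings and all $v\in L_s(F_k)$, by descending induction on $s$. It is trivial for $s=c+1$.

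Let $s\le c$, and let $v'=v^ea^{-1}\in L_{s+1}(F)$ be given by the claim. Regard $v'$ as a word in the whole basis of $F$. By induction there are an extension $F^*$ of $F$ and a divisor $e'$ of a power of $c!$ such that, modulo $L_{c+1}(F^*)$, the element $(v')^{e'}$ lies in the normal closure of finitely many values $v'(\g')$. Here the tuples $\g'$ are generic relative to $F$.

Substituting such a $\g'$ into $\x$, or into a generic tuple $\g\in F^k$, gives a tuple in $(F^*)^k$ that is generic relative to $F_k$. This is immediate from the definition, since the entries of $\g'$ involve disjoint sets of variables modulo $R(F^*)$. Hence every $v'(\g')$ is a product of values of $v$ at generic tuples and their inverses, and so is $a$. Modulo $L_{c+1}(F^*)$ and the normal closure of these finitely many values, we obtain
\[ v^{ee'}\equiv(v')^{e'}\equiv1. \]
Taking $s=0$ completes the proof.
\end{proof}

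\subsection{The identity in a profinite group}
Generic tuples are uniformly distributed only modulo the nilpotent normal subgroup. One more application of Lemma~\ref{lem: differences} removes this defect.

\begin{proposition}\label{prop: profinite}
Let $G$ be a profinite group with closed normal subgroups $N\le G_0$ such that $G_0$ is open, $\gamma_{d+1}(G_0)\le N$ and $\gamma_{c+1}(N)=1$. Let $w\in F_k$, and let $C$ be a coset of $G_0^k$ in $G^k$. There are a profinite group $\Omega$, continuous maps
\[ \psi_1,\dots,\psi_n\colon C\times\Omega\to C \]
and a divisor $e$ of a power of $c!$ with the following properties.
\begin{enumerate}
\item[(i)] For $\h\in C$ and $\omega\in\Omega$, let $M$ be the normal closure in $G$ of the $n$ elements $w(\psi_l(\h,\omega))$. Then $w(\h)\in MN$ and $w(\h)^e\in M$.
\item[(ii)] For each $\h\in C$ and each $l$, the map $\omega\mapsto\psi_l(\h,\omega)$ is open and carries the normalised Haar measure of $\Omega$ to that of $C$.
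\end{enumerate}
The numbers $n$ and $e$ depend only on $w$, $c$, $d$, the group $G/G_0$ and the image of $C$ in $(G/G_0)^k$.
\end{proposition}

\begin{proof}
Put $Q=G/G_0$, and mark $F_k$ by the image of $C$. Take $F$, $\mathcal G$ and $e$ from Proposition~\ref{prop: identity}, and let $q$ be the number of new variables. Substituting $\h\in C$ for $\x$, and a tuple $\mathbf y\in G_0^q$ for the new variables, maps $R(F)$ into $N$. So (i) holds for the normal closure of the elements $w(\g(\h,\mathbf y))$ with $\g\in\mathcal G$.

Let $r$ be the length of the series in Lemma~\ref{lem: series} for $m=c$. For $\z=(z_{ij})\in N^{kr}$ and $S=\{j_1<\dots<j_t\}\subseteq\{1,\dots,r\}$, let $\z_S\in N^k$ have $i$th entry $z_{ij_t}\cdots z_{ij_1}$. For every $\h'\in G^k$ we have
\begin{equation}\label{eq: fibre}
w(\h')\in\bigl\langle\,w(\h'\z_S)\mid S\ne\emptyset\,\bigr\rangle.
\end{equation}
To see this, map the free group of Section~\ref{sec: differences} to $G$ by $x_i\mapsto h_i'$ and $y_{ij}\mapsto z_{ij}$, with $z_{ij}=1$ for $j>r$. Then apply Lemmas~\ref{lem: series} and~\ref{lem: differences}, taking for $T$ the preimage of $N$.

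Now put $\Omega=G_0^q\times N^{kr}$, and let the $\psi_l$ be the maps
\[ \bigl(\h,(\mathbf y,\z)\bigr)\longmapsto\g(\h,\mathbf y)\,\z_S\qquad(\g\in\mathcal G,\ S\ne\emptyset). \]
Property (i) follows from \eqref{eq: fibre}.

For (ii), fix $\h$. The $i$th entry of $\psi_l$ has the form
\[ h_i\,y_i\,n_i(\mathbf y)\,z_{ij_t}\cdots z_{ij_1}. \]
Here $y_i$ is a non-empty product of coordinates of $\mathbf y$, and $n_i(\mathbf y)\in N$ depends continuously on $\mathbf y$. We change coordinates on $\Omega$ twice.
\begin{itemize}
\item First, replace $z_{ij_t}$ by $n_i(\mathbf y)z_{ij_t}$ for each $i$. The $i$th entry becomes $h_i$ times a product of coordinates, and no coordinate is repeated among the $k$ entries.
\item Second, replace the first factor of each of these products, which is a coordinate in $G_0$, by the whole product.
\end{itemize}
Both changes are homeomorphisms that preserve Haar measure. After them, the map is a coordinate projection onto $G_0^k$ followed by translation by $\h$.
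\end{proof}

\section{Values taken on a whole coset}\label{sec: torsion}

The main identity reduces Theorem~\ref{thm: main} to the values that $w$ takes on open sets. In this section we show that these have finite order. The argument uses no topology.

We need the following Artin--Rees property; see \cite[Chapter~11, Section~2]{Passman}. Let $H$ be a finitely generated nilpotent group, and let $I$ be the augmentation ideal of $\Q H$. If $M_0$ is a submodule of a finitely generated $\Q H$-module $M$, then $M_0\cap I^rM\subseteq IM_0$ for some $r\ge1$. This allows us to pass to an algebraic group, in the spirit of \cite{Merz}.

\begin{lemma}\label{lem: constant}
Let $\Gamma$ be a finitely generated group with a nilpotent normal subgroup $\Gamma_0$ of finite index, and let $C$ be a coset of $\Gamma_0^k$ in $\Gamma^k$. Let $u_1,\dots,u_m\in F_k^n$, and let $f_1,\dots,f_m\colon\Gamma^n\to\Q$ be functions with $\sum_jf_j=0$. Suppose that, for some $\nu\in\Q$,
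\[ \sum_jf_j\bigl(\delta\,u_j(\a)\bigr)=\nu\qquad\text{for all }\a\in C\text{ and }\delta\in\Gamma^n. \]
Then $\nu=0$.
\end{lemma}

\begin{proof}
Consider the left module $M=\Q[\Gamma^n]^m$. The functions $f_j$ define a linear form $f$ on $M$, with $f_j$ acting on the $j$th coordinate. Let $M_0$ be the $\Q[\Gamma^n]$-submodule generated by $(1,\dots,1)$ and by the vectors $(u_1(\a),\dots,u_m(\a))$ with $\a\in C$.

Let $I$ be the augmentation ideal of $\Q[\Gamma_0^n]$. By hypothesis, $f$ vanishes on $IM_0$. By the Artin--Rees property, it vanishes on $M_0\cap I^rM$ for some $r$. So there is a linear form on $M$ that agrees with $f$ on $M_0$ and vanishes on $I^rM$. Both hypotheses involve only the restriction of $f$ to $M_0$. We may therefore assume that $f(I^rM)=0$.

Let $J$ be the kernel of $\Q\Gamma\to\Q[\Gamma/\Gamma_0]$, and put $\mathcal B=\Q\Gamma/J^r$. This algebra has finite dimension, and each $f_j$ is now induced by a linear form on $\mathcal B^{\otimes n}$.

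Let $U$ be the group of rational points of the Zariski closure of the image of $\Gamma_0$ in the unipotent group $1+J/J^r$. Let $\Gamma^*$ be the group of units of $\mathcal B$ generated by $U$ and the image of $\Gamma$. Then $U$ is normal in $\Gamma^*$, and $\Gamma^*/U\cong\Gamma/\Gamma_0$.

On each coset of a power of $U$, both hypotheses are polynomial equations. By Zariski density, they continue to hold for all $\delta\in(\Gamma^*)^n$, and for all $\a$ in the coset $C^*$ of $U^k$ that contains the image of $C$.

The factors of the lower central series of $U$ are rational vector spaces. A finite group has no cohomology in degree $2$ with such coefficients, so $U$ has a finite complement $Q_0$ in $\Gamma^*$. Choose $\a\in C^*\cap Q_0^k$. Then $u_j(\a)\in Q_0^n$ for all $j$, and hence
\[ |Q_0|^n\,\nu=\sum_{\delta\in Q_0^n}\sum_jf_j\bigl(\delta\,u_j(\a)\bigr)=\sum_{\delta\in Q_0^n}\sum_jf_j(\delta)=0.\qedhere \]
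\end{proof}

\begin{proposition}\label{prop: torsion}
Let $G$ be a group with a nilpotent normal subgroup $N$ such that $G/N$ is virtually nilpotent. Let $U$ be a normal subgroup of finite index in $G$. If a word $w$ takes a constant value $z$ on $h_1U\times\dots\times h_kU$, then $z$ has finite order.
\end{proposition}

\begin{proof}
After shrinking $U$, we may assume that $\gamma_{c+1}(\gamma_{d+1}(U))=1$ for some $c,d\ge1$. Put $Q=G/U$. Let $\rho\colon F_k\to G$ be given by $x_i\mapsto h_i$, and mark $F_k$ by the induced map to $Q$. Write $K=K(F_k)$ and $R=\gamma_{d+1}(K)$.

Let $W$ be the subgroup of $F_k$ generated by the elements $w(\g)$, where $\g\in F_k^k$ is admissible. Each generator is mapped to $z$ by $\rho$, so $\rho(W)=\langle z\rangle$. Substituting one admissible tuple into another gives an admissible tuple. Consequently
\begin{equation}\label{eq: invariant}
v(\g)\in W\quad\text{and}\quad\rho(v(\g))=\rho(v)\qquad\text{for all $v\in W$ and all admissible $\g$.}
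\end{equation}

Suppose that $z$ has infinite order. Then $\rho$ restricts to a surjection $\lambda\colon W\to\Z$. It is non-zero on $W\cap K$, which has finite index in $W$, and it is zero on $W\cap\gamma_{c+1}(R)$. Consider the series
\[ K\ge\gamma_2(K)\ge\dots\ge\gamma_{d+1}(K)=R\ge\gamma_2(R)\ge\dots\ge\gamma_{c+1}(R). \]
There are $T\in\{K,R\}$, an integer $s\ge1$ and $v\in W\cap\gamma_s(T)$ such that
\[ \lambda(v)\ne0\qquad\text{and}\qquad\lambda\bigl(W\cap\gamma_{s+1}(T)\bigr)=0. \]

We apply Section~\ref{sec: sums} with $F=F_k$ and $\Gamma=F_k/T$. If $T=K$, this means that we take $d=0$ there. By \eqref{eq: embedding}, there is an additive map $\Lambda\colon B^{\otimes s}\to\Q$ with $\Lambda[v']=\lambda(v')$ for all $v'\in W\cap\gamma_s(T)$. Proposition~\ref{prop: sums}(i) and \eqref{eq: invariant} give
\[ \sum_j\Lambda f_j\bigl(\delta\,u_j(\a)\bigr)=\sum_lr_l\,\lambda(v(\g_l))=s!\,\lambda(v) \]
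for every admissible $\a\in\Gamma^k$ and every $\delta\in\Gamma^{2s}$.

The subgroup $\Gamma_0=K/T$ is nilpotent and has finite index in $\Gamma$, and the admissible tuples form a coset of $\Gamma_0^k$. So Lemma~\ref{lem: constant} yields $\lambda(v)=0$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec: final}

We use three known facts.
\begin{itemize}
\item A continuous map between non-empty profinite spaces whose image has fewer than $2^{\aleph_0}$ points is constant on some non-empty open set \cite[Proposition~2.1]{DKS}.
\item In a profinite group, a conjugacy class with fewer than $2^{\aleph_0}$ elements is finite \cite[Lemma~2.2]{DKS}.
\item A finite normal set of elements of finite order generates a finite subgroup. This is Dicman's lemma \cite[14.5.7]{Robinson}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We may assume that $c\ge1$. Choose an open normal subgroup $G_0\ge N$ and an integer $d\ge1$ with $\gamma_{d+1}(G_0)\le N$.

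Let $O\subseteq G^k$ be the set of tuples that have a neighbourhood on which $w$ is constant. It is open. It is also dense, by the first fact applied to each non-empty clopen subset of $G^k$. If $\g\in O$, then $w(\g)$ has finite order by Proposition~\ref{prop: torsion}. Its conjugates lie in $w\{G\}$, so there are only finitely many of them.

Fix a coset $C$ of $G_0^k$, and take $\Omega$, $\psi_1,\dots,\psi_n$ and $e$ from Proposition~\ref{prop: profinite}. There are finitely many cosets, so we may use the same $e$ for all of them.

Let $\h\in C$. The maps $\psi_l(\h,\cdot)$ are open, so the preimage of $O$ under each of them is open and dense in $\Omega$. Hence there is $\omega\in\Omega$ with $\psi_l(\h,\omega)\in O$ for all $l$. By Dicman's lemma, the normal closure $E_\h$ of the elements $w(\psi_l(\h,\omega))$ is finite.

By continuity and the definition of $O$, there is a neighbourhood of $\h$ in $C$ all of whose points $\h'$ satisfy
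\[ w(\psi_l(\h',\omega))=w(\psi_l(\h,\omega))\qquad(1\le l\le n). \]
For these $\h'$, Proposition~\ref{prop: profinite}(i) gives $w(\h')\in NE_\h$ and $w(\h')^e\in E_\h$.

Finitely many such neighbourhoods cover $G^k$. Let $E$ be the product of the corresponding subgroups $E_\h$. It is a finite normal subgroup contained in $w(G)$, and $w(G)\le NE$. Thus $w(G)/E$ is nilpotent of class at most $c$, and it is topologically generated by elements whose orders divide $e$. Each factor of its lower central series has exponent dividing $e$. Therefore the exponent of $w(G)/E$ divides $e^c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: strong}]
The group $w(G)/E$ embeds in $N/(N\cap E)$. If it is non-trivial, it contains an element of prime order $p\le c$. Since $N\cap E$ is finite, a preimage of this element in $N$ has finite order divisible by $p$, contrary to the hypothesis. So $w(G)=E$.
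\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: words}]
By hypothesis, the law $w=1$ implies a law
\[ v=[\gamma_{d+1},\dots,\gamma_{d+1}], \]
with $c+1$ entries in disjoint sets of variables. In the abelian-by-nilpotent case we can take $c=1$.

In a free group, $v$ is a product of finitely many $w$-values and their inverses. Hence $|v\{G\}|<2^{\aleph_0}$. Multilinear commutator words are strongly concise in all profinite groups \cite[Theorem~1.1]{DKS}, so $v(G)$ is finite. Now apply Theorem~\ref{thm: main} to $G/v(G)$, taking for $N$ the closure of the $(d+1)$st term of its lower central series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: gap}]
Apply Proposition~\ref{prop: profinite} with $G_0=G$. The numbers $n$ and $e$ then depend only on $w$, $c$ and $d$. Put $\varepsilon=1/n$.

Suppose that $w\ne1$ on a proportion less than $\varepsilon$ of $G^k$, and let $\h\in G^k$. By Proposition~\ref{prop: profinite}(ii), there is $\omega\in\Omega$ with $w(\psi_l(\h,\omega))=1$ for all $l$. By Proposition~\ref{prop: profinite}(i), we get $w(\h)\in N$ and $w(\h)^e=1$. Since $e$ is coprime to $|N|$, it follows that $w(\h)=1$.
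\end{proof}

We end by showing that the small primes cannot be ignored. The example exploits the failure of polarisation in characteristic $2$. Groups of a similar shape appear in constructions of varieties without a finite basis of laws, such as Bryant's \cite{Bryant}.

\begin{example}\label{ex: two}
For $n\ge1$, let $H_n=C_2^n$, and let $t_n\in H_n$ be the element whose only non-trivial coordinate is the last one. Let $P_n$ be generated by involutions $e_a$, for $a\in H_n$, and a central involution $z_n$, subject to
\[ [e_a,e_b]=\begin{cases}z_n&\text{if }b=at_n,\\ 1&\text{otherwise.}\end{cases} \]
This is a central product of dihedral groups of order $8$, so it has class $2$. The group $H_n$ acts on it by $e_a^h=e_{ah}$.

Let $u\in P_n$ and $h\in H_n$. Modulo $\langle z_n\rangle$, we have $u=\prod_{a\in S}e_a$ for some $S\subseteq H_n$. Since $u^2\in\langle z_n\rangle$, we obtain
\[ (uh)^4=(uu^h)^2=[u^h,u]=z_n^{\,|S\cap Sht_n|}. \]
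If $h\ne t_n$, then $S\cap Sht_n$ is invariant under multiplication by the involution $ht_n$, so its size is even. Therefore $(uh)^4=z_n$ if $h=t_n$ and $|S|$ is odd, and $(uh)^4=1$ in all other cases.

In particular, $x^4\ne1$ holds in $P_n\rtimes H_n$ with probability $2^{-n-1}$. So Theorem~\ref{thm: gap} needs its coprimality hypothesis.

Now let $H=\prod_{i\ge1}C_2$ act on each $P_n$ through its first $n$ coordinates, and put
\[ N=\prod_{n\ge1}P_n,\qquad G=N\rtimes H. \]
The $n$th component of a fourth power in $G$ can be non-trivial only if the $H$-part of the element has its first non-trivial coordinate in position $n$. Hence the word $w=x^4$ satisfies
\[ w\{G\}=\{1,z_1,z_2,\dots\},\qquad w(G)=\prod_{n\ge1}\langle z_n\rangle. \]
The set of values is countable, while the verbal subgroup is infinite and has exponent $2$.
\end{example}

Together with Corollary~\ref{cor: strong}, this settles the case of class two. All words are strongly concise in all pro-$p$ groups that are (nilpotent of class at most $2$)-by-nilpotent if and only if $p$ is odd.

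\begin{thebibliography}{99}

\bibitem{Bergelson} V.~Bergelson, Weakly mixing PET, \emph{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 337--349.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Springer, New York, 1982.

\bibitem{Bryant} R.~M.~Bryant, Some infinitely based varieties of groups, \emph{J. Austral. Math. Soc.} \textbf{16} (1973), 29--32.

\bibitem{DJMN} C.~Delizia, U.~Jezernik, P.~Moravec and C.~Nicotera, Gaps in probabilities of satisfying some commutator-like identities, \emph{Israel J. Math.} \textbf{237} (2020), 115--140.

\bibitem{Detomi} E.~Detomi, A note on strong conciseness in virtually nilpotent profinite groups, \emph{Arch. Math. (Basel)} \textbf{120} (2023), 115--121.

\bibitem{DKS} E.~Detomi, B.~Klopsch and P.~Shumyatsky, Strong conciseness in profinite groups, \emph{J. Lond. Math. Soc. (2)} \textbf{102} (2020), 977--993.

\bibitem{DMS} E.~Detomi, M.~Morigi and P.~Shumyatsky, On conciseness of words in profinite groups, \emph{J. Pure Appl. Algebra} \textbf{220} (2016), 3010--3015.

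\bibitem{HZ} I.~de~las~Heras and A.~Zozaya, Strong conciseness and equationally Noetherian groups, \emph{Ann. Mat. Pura Appl.} \textbf{205} (2026), 749--758.

\bibitem{Ivanov} S.~V.~Ivanov, P.~Hall's conjecture on the finiteness of verbal subgroups, \emph{Soviet Math. (Iz. VUZ)} \textbf{33} (1989), no.~6, 59--70.

\bibitem{Leibman1} A.~Leibman, Multiple recurrence theorem for measure preserving actions of a nilpotent group, \emph{Geom. Funct. Anal.} \textbf{8} (1998), 853--931.

\bibitem{Leibman2} A.~Leibman, Polynomial mappings of groups, \emph{Israel J. Math.} \textbf{129} (2002), 29--60.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, New York, 1966.

\bibitem{Merz} Ju.~I.~Merzljakov, Verbal and marginal subgroups of linear groups, \emph{Soviet Math. Dokl.} \textbf{8} (1967), 1538--1541.

\bibitem{Passman} D.~S.~Passman, \emph{The algebraic structure of group rings}, Wiley, New York, 1977.

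\bibitem{Robinson} D.~J.~S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{Segal} D.~Segal, \emph{Words: notes on verbal width in groups}, London Math. Soc. Lecture Note Ser. 361, Cambridge University Press, Cambridge, 2009.

\bibitem{TS} R.~F.~Turner-Smith, Finiteness conditions for verbal subgroups, \emph{J. London Math. Soc.} \textbf{41} (1966), 166--176.

\bibitem{Zozaya} A.~Zozaya, Strong conciseness in profinite metabelian groups, arXiv preprint, August 2026.

\end{thebibliography}

\end{document}
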